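# Sum Rules for the $B_c\to J/\psi$ Form Factors at All Recoils

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the sum rules based on the vacuum-to-$B_c$ correlation function from $q^2\lesssim0$ to the entire semileptonic region. Summing Coulomb gluons to all orders, we obtain the spectral density near the $c\bar c$ threshold in elementary functions. The $J/\psi$ appears as an isolated pole, so that quark-hadron duality is not needed. We calculate its residue at next-to-leading order. All seven vector, axial and tensor form factors are then given by two closed-form overlap functions and the known one-loop hard coefficients. In the heavy-quark limit the relative error is $\mathcal O(\alpha_s^2)$, up to logarithms, uniformly from large to zero recoil. We also determine the two strongest zero-recoil singularities of the NRQCD hard coefficients at every loop order.

## 1 Introduction

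The decay $B_c\to J/\psi\,\ell\bar\nu_\ell$ tests lepton-flavour universality in $b\to c$ transitions. Its description requires the form factors from $q^2=0$ up to zero recoil. Lattice QCD provides them in this whole interval [1,2]. Since all valence quarks are heavy, a systematic continuum description should also be possible. So far it exists only separately for large and for small recoil.

At large recoil a hard gluon accelerates the spectator, and factorization in non-relativistic QCD (NRQCD) applies [3]. The hard coefficients are known at one loop [4,5] and, since recently, at two loops [6,7]. Relativistic corrections were obtained in [8]. These expressions diverge at zero recoil, and already at $q^2\le5$ GeV$^2$ the resulting spectrum is much larger and steeper than the lattice one [6]. At small recoil the form factors reduce to an overlap of wave functions, calculated at leading order (LO) in [9]. Spin-symmetry relations in this region were studied in [10].

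Bordone, Khodjamirian and Mannel [11] introduced sum rules with an on-shell $B_c$ and an interpolated $J/\psi$. They calculated the $\mathcal O(\alpha_s)$ spectral density of the local operator-product expansion (OPE) and used duality to isolate the $J/\psi$. Their result is restricted to $q^2\lesssim0$, and Coulomb exchanges were left for future work.

In this paper we remove the restriction on $q^2$ and the duality assumption, and we add one order in $\alpha_s$. Our key observation is that the two one-gluon diagrams define two Dirac structures which also describe the transition at small recoil. Only their scalar coefficients have to be resummed. The main result is Eq. (5.7). To our knowledge, it is the first expression for these form factors with next-to-leading-order (NLO) accuracy at every recoil.

Several ingredients are known. Coulomb resummation has been used in two-point [12] and three-point [13] sum rules, and LO overlaps of Coulomb states are familiar from atomic physics [14]. We take the one-loop potential and the one-loop coefficients from the literature. The derivation relies on NRQCD factorization and on the power counting of potential NRQCD [15].

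Section 2 fixes the notation, and Section 3 treats the two recoil regions. The spectral density is obtained in Section 4 and the NLO form factors in Section 5. Section 6 concerns the fixed-order expansion, Section 7 contains numerical estimates, and we conclude in Section 8. Two appendices give the Dirac algebra and the solution of the radial equation.

## 2 Correlation function and form factors

We consider the correlation function of [11] with an arbitrary Dirac matrix $\Gamma$ in the weak current,

$$F_\mu^\Gamma(p,q)=i\int d^4x\,e^{ipx}\langle0|T\{\bar c\gamma_\mu c(x)\,\bar c\,\Gamma b(0)\}|\bar B_c(p+q)\rangle . \tag{2.1}$$

The labels $B$ and $\psi$ stand for $B_c$ and $J/\psi$, whose four-velocities are $v$ and $v'$. We use pole masses and write

$$m=m_c,\quad M=m_b+m,\quad z=\frac m{m_b},\quad y=\frac{m_\psi}{m_B},\quad w=v\cdot v',\quad k^2=2m^2(w-1). \tag{2.2}$$

Thus $k$ is the momentum transferred to the spectator, and $q^2=m_B^2+m_\psi^2-2m_Bm_\psi w$.

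The hadronic matrix elements, divided by $\sqrt{m_Bm_\psi}$, are parametrized as in [16]:

$$\begin{aligned}
\langle\bar c\gamma^\mu b\rangle&=ih_V\,\epsilon^{\mu\nu\alpha\beta}\varepsilon^*_\nu v'_\alpha v_\beta,\\
\langle\bar c\gamma^\mu\gamma_5b\rangle&=(w+1)h_{A_1}\varepsilon^{*\mu}-(h_{A_2}v^\mu+h_{A_3}v'^\mu)\,\varepsilon^*\!\cdot v,\\
\langle\bar c\sigma^{\mu\nu}b\rangle&=-\epsilon^{\mu\nu\alpha\beta}\big[h_{T_1}\varepsilon^*_\alpha(v+v')_\beta+h_{T_2}\varepsilon^*_\alpha(v-v')_\beta+h_{T_3}(\varepsilon^*\!\cdot v)v_\alpha v'_\beta\big].
\end{aligned}\tag{2.3}$$

Our results concern the seven helicity form factors, collectively denoted by $\mathcal F$:

$$\begin{aligned}
V&=\frac{1+y}{2\sqrt y}h_V,\qquad A_1=\frac{\sqrt y\,(w+1)}{1+y}h_{A_1},\\
A_0&=\frac{(w+1)h_{A_1}-(1-yw)h_{A_2}-(w-y)h_{A_3}}{2\sqrt y},\\
A_{12}&=\frac{w+1}{8\sqrt y}\big[(w-y)h_{A_1}-(w-1)(h_{A_3}+yh_{A_2})\big],\\
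T_1&=\frac{(1+y)h_{T_1}-(1-y)h_{T_2}}{2\sqrt y},\qquad T_2=\sqrt y\Big[\frac{w+1}{1+y}h_{T_1}-\frac{w-1}{1-y}h_{T_2}\Big],\\
T_{23}&=\frac{1+y}{4\sqrt y}\big[(w+1)h_{T_1}+(w-1)h_{T_2}-(w^2-1)h_{T_3}\big].
\end{aligned}\tag{2.4}$$

We take the heavy-quark limit at fixed $z$, with binding energies $m\alpha_s^2\gtrsim\Lambda_{\rm QCD}$. This includes the case assumed in [11], where they are of order $\Lambda_{\rm QCD}$. The Bohr momenta

$$\kappa_B=\frac{C_F\alpha_sm}{1+z},\qquad\kappa_\psi=\frac{C_F\alpha_sm}2,\qquad\kappa=\kappa_B+\kappa_\psi \tag{2.5}$$

are then perturbative scales. Relative velocities count as $\alpha_s$, and $y=2z/(1+z)+\mathcal O(\alpha_s^2)$. Relativistic, ultrasoft and non-perturbative corrections are of relative order $\alpha_s^2$ or smaller [15]. All error estimates below are understood up to logarithms.

## 3 The transition at large and at small recoil

### 3.1 Large recoil

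We write $\hat a=\gamma_\mu a^\mu$ and use the spin projectors

$$\Pi=\tfrac12(1+\hat v)\gamma_5,\qquad\bar\Pi=\tfrac12\hat\varepsilon^*(1+\hat v').$$

Phases are chosen so that ${\rm Tr}[\Gamma\Pi\bar\Pi]$ corresponds to $h_V=h_{A_1}=h_{A_3}=h_{T_1}=1$. Let $\Psi=\psi_B(0)\psi_\psi(0)$ be the product of the wave functions at the origin. For $k\sim m$, the gluon is emitted either by the $b$ quark or by the final $c$ quark:

$$\langle\bar c\Gamma b\rangle=-\frac{4\pi\alpha_sC_F\Psi}{k^2}\,{\rm Tr}\bigg\{\bar\Pi\bigg[\frac{\Gamma(M\hat v-m\hat v'+m_b)\gamma^\rho}{Mk^2/m}+\frac{\gamma^\rho(2m\hat v'-m\hat v+m)\Gamma}{2k^2}\bigg]\Pi\gamma_\rho\bigg\}. \tag{3.1}$$

Appendix A reduces this to

$$\langle\bar c\Gamma b\rangle={\rm Tr}\big[\Gamma(\Delta_bN_b+\Delta_cN_c)\big], \tag{3.2}$$

with the matrices

$$N_b=(1+z)\Pi\bar\Pi+z(w-2)\gamma_5\bar\Pi,\qquad N_c=\Pi(\hat\varepsilon^*\hat v'-\varepsilon^*\!\cdot v) \tag{3.3}$$

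and the Born coefficients

$$\Delta_b^{\rm Born}=\frac{8\pi\kappa_B\Psi}{k^4},\qquad\Delta_c^{\rm Born}=\frac{8\pi\kappa_\psi\Psi}{k^4}. \tag{3.4}$$

For arbitrary $\Delta_{b,c}$, the trace (3.2) gives $h_{T_3}=0$ and

$$\begin{aligned}
h_V&=h_{A_3}=(1+z)\Delta_b+2\Delta_c,&h_{A_2}&=-2\Delta_c,\\
(w+1)h_{A_1}&=[w+1+3z(w-1)]\Delta_b+2w\Delta_c,\\
h_{T_1}&=[1+z(w-1)]\Delta_b+\Delta_c,&h_{T_2}&=z(2-w)\Delta_b-\Delta_c .
\end{aligned}\tag{3.5}$$

We denote by $\mathcal F[\Delta_b,\Delta_c]$ the result of inserting (3.5) into (2.4). With (3.4), it reproduces the Born expressions for $V$ and $A_{0,1,2}$ in Eq. (18) of [6], including their normalization.

### 3.2 Small recoil

For $k\ll m$ we work in the $B_c$ rest frame. If the $b$ quark has momentum $\vec l$, the relative momentum of the final pair is $\vec l\,'=\vec l+\vec k$, where $\vec k=m\vec v\,'$. Expanding the quark spinors to first order gives

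$$\langle\bar c\Gamma b\rangle=\int\!\frac{d^3l}{(2\pi)^3}\,\tilde\psi_\psi^*(\vec l\,')\tilde\psi_B(\vec l\,)\,{\rm Tr}\Big[\bar\Pi\Big(1+\frac{\hat l'}{2m}\Big)\Gamma\Big(1+\frac{\hat l}{2m_b}\Big)\Pi\Big]. \tag{3.6}$$

The spectator spinors contribute only at second order. With the weight in (3.6), the integrals of $1$, $\vec l$ and $\vec l\,'$ are $\Delta$, $-\vec k\Delta_b$ and $\vec k\Delta_c$, where

$$\begin{aligned}
\Delta_b&=-\frac{4\pi}k\int_0^\infty\! dr\,r^2j_1(kr)\,\psi_\psi\psi_B',\qquad\Delta_c=-\frac{4\pi}k\int_0^\infty\! dr\,r^2j_1(kr)\,\psi_\psi'\psi_B,\\
\Delta&=\Delta_b+\Delta_c=\int d^3r\,e^{i\vec k\cdot\vec r}\psi_\psi\psi_B .
\end{aligned}\tag{3.7}$$

The matrices multiplying $\Delta_b$ and $\Delta_c$ are therefore $(1-\hat k/2m_b)\Pi\bar\Pi$ and $\Pi\bar\Pi(1+\hat k/2m)$, with $k^\mu=m(v'-v)^\mu$. By Eq. (A.3), they equal $N_b$ and $N_c$ up to terms of second order in $k$. **Hence (3.2) also holds at small recoil**, with the coefficients (3.7).

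First order in $k$ suffices for all seven form factors. At $w=1$, Eq. (2.4) involves only $h_{A_1}$ and $h_{T_1}$, which multiply structures of order $k^0$, and $h_V$, $h_{T_2}$ and $h_{A_2}+h_{A_3}$, which multiply structures of order $k$. By parity, the next terms are smaller by two powers of velocity. Inserting (3.5) at $w=1$, we find

$$A_1,\,A_{12},\,T_2,\,T_{23}\propto\Delta,\qquad V,\,A_0,\,T_1\propto(1+z)\Delta_b+2\Delta_c . \tag{3.8}$$

We must also exclude two-body currents at NLO. In the static limit the transition $b\to c$ leaves the colour source unchanged, so soft gluons do not correct the current. At order $1/m$, a two-body term of size $\alpha_s/(mr)$ would appear in the first-order expansion of (3.1). That expansion is already fully reproduced by (3.6), so this term is absent. Terms of size $\alpha_s^2/(mr)$ are beyond NLO.

It remains to include the hard correction to the weak vertex. At equal quark velocities it is [16]

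$$\begin{aligned}
\delta\gamma^\mu&=\tfrac{\alpha_s}\pi(C_V\gamma^\mu+C_V'v^\mu),\qquad\delta(\gamma^\mu\gamma_5)=\tfrac{\alpha_s}\pi(C_A\gamma^\mu+C_A'v^\mu)\gamma_5,\\
\delta\sigma^{\mu\nu}&=\tfrac{\alpha_s}\pi\big[C_T\sigma^{\mu\nu}+iC_T'(v^\mu\gamma^\nu-v^\nu\gamma^\mu)\big].
\end{aligned}$$

With the tensor current renormalized at $\sqrt{m_bm}$, the coefficients we need are

$$\begin{aligned}
C_V&=-\frac43-\frac{1+z}{1-z}\ln z,\qquad C_A=C_V-\frac43,\qquad C_T=-\frac83-\frac43\,\frac{1+z}{1-z}\ln z,\\
C_A'&=\frac32C_T'=-\frac{2(1-z^2+2z\ln z)}{(1-z)^2}.
\end{aligned}$$

The $C_V'$ term is spin independent and does not contribute. Terms linear in the difference of the quark velocities are either spin independent or of second order. The $C_A'$ term adds $(\alpha_s/\pi)C_A'h_V$ to $h_{A_2}+h_{A_3}$, and the $C_T'$ term adds $(\alpha_s/\pi)C_T'h_V$ to $h_{T_2}$ (Appendix A). In view of (3.8), each form factor is simply multiplied by a constant $H_{\mathcal F}(1)=1+(\alpha_s/\pi)\,d_{\mathcal F}$, where

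$$\begin{aligned}
d_{A_1}&=d_{A_{12}}=C_A,&d_{T_2}&=d_{T_{23}}=C_T,\qquad d_V=C_V,\\
d_{A_0}&=C_A-(1-y)C_A',\quad&d_{T_1}&=C_T-(1-y)C_T' .
\end{aligned}\tag{3.9}$$

## 4 The resummed spectral density

Section 3 applies to every $S$-wave $c\bar c$ state with energy $E=\sqrt{p^2}-2m$ of order $m\alpha_s^2$. We insert these states in (2.1), label the kinematics by $E$ and $w$, and use the LO relation $f_n^2=12|\psi_n(0)|^2/m_n$. This gives

$$\frac1\pi{\rm Im}F^\Gamma_\mu=\frac{f_{B_c}m_B}2\,\rho(E)\sum_\varepsilon\varepsilon_\mu{\rm Tr}\big[\Gamma(D_bN_b+D_cN_c)\big]. \tag{4.1}$$

Here $D_{b,c}$ are the integrals (3.7) with both wave functions normalized to one at the origin. The factor $\rho=\sum_n|\psi_n(0)|^2\delta(E-E_n)$ is the standard Coulomb density [12],

$$\rho(E)=\sum_{n\ge1}\frac{\kappa_\psi^3}{\pi n^3}\,\delta\Big(E+\frac{\kappa_\psi^2}{mn^2}\Big)+\theta(E)\frac{m^2\beta}{4\pi^2}\frac X{1-e^{-X}},\qquad X=\frac{\pi C_F\alpha_s}\beta, \tag{4.2}$$

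with $\beta=\sqrt{E/m}$.

Let $\phi(r)$ be the regular $c\bar c$ solution with $\phi(0)=1$, and set $\lambda^2=-mE$. The radial equation is $(r\phi)''=(\lambda^2r-2\kappa_\psi)\phi$. Its Laplace transform $P(s)=\int_0^\infty dr\,e^{-sr}\phi$ obeys $(\lambda^2-s^2)P'+2\kappa_\psi P=1$. The solution vanishing at infinity is

$$P(s)=\frac1{2\kappa_\psi}\bigg[1-\Big(\frac{s-\lambda}{s+\lambda}\Big)^{\kappa_\psi/\lambda}\bigg]. \tag{4.3}$$

We now use $\psi_B\propto e^{-\kappa_Br}$ and $k^2r^2j_1(kr)={\rm Im}[(1-ikr)e^{ikr}]$ to obtain

$$D_b+D_c=-\frac{4\pi}k\,{\rm Im}P'(s),\qquad D_b=\frac{4\pi\kappa_B}{k^3}\,{\rm Im}\big[P(s)+ikP'(s)\big],\qquad s=\kappa_B-ik . \tag{4.4}$$

For $k\gg\kappa$ these tend to the Born values $8\pi\kappa_{B,\psi}/k^4$. Equations (4.1)–(4.4) thus give the LO spectral density near threshold at any recoil, with all Coulomb exchanges included. As in [11], the only hadronic input is $f_{B_c}$.

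The lowest pole, $\lambda=\kappa_\psi$, is the $J/\psi$. If the integration in a sum rule ends between the first two poles, the Borel weights cancel between the two sides. No dependence on a Borel mass or an effective threshold remains. The residue gives

$$\Delta_b=\frac{8\pi\kappa_B\Psi}{(k^2+\kappa^2)^2},\qquad\Delta_c=\frac{8\pi\kappa_\psi\Psi}{(k^2+\kappa^2)^2}, \tag{4.5}$$

whose sum is the Coulomb overlap of [9].

To compare with [11], we expand in $\alpha_s$. At zeroth order, $\rho D_c\to\delta(E-k^2/m)$ and $D_b\to0$. This is the non-relativistic limit of the tree-level pole in Eq. (3.18) of [11], with the same residue. At first order, for $m\beta<k$,

$$D_b+D_c=\frac{8\pi\kappa_B}{(k^2-m^2\beta^2)^2}+\frac{8\pi\kappa_\psi\,{\rm artanh}(m\beta/k)}{m\beta k\,(k^2-m^2\beta^2)}.$$

The two terms correspond to the box and vertex diagrams. At threshold, the box contribution to the vector amplitude $F^V$ of [11] is

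$${\rm Im}F^{V(\rm box)}=\frac{C_F\alpha_sf_{B_c}\beta}{8m^2(w-1)^2}. \tag{4.6}$$

Equation (5.9) in the arXiv version of [11] is three times larger in magnitude. Indeed, its bracket reduces at threshold to $mM\,{\rm Im}I_1^b=\beta/[64\pi m^2(w-1)^2]$, and its prefactor is $32\pi\alpha_sf_{B_c}$. The difference originates in Eq. (5.1) there, where a colour-summed matrix element is multiplied by ${\rm Tr}\,T^aT^a=4$ instead of $C_F=4/3$.

The omitted Coulomb corrections act in the opposite direction. For the inputs of [11], the factor $X/(1-e^{-X})$ is about 3 at the upper end of the duality interval and grows towards threshold.

## 5 The $J/\psi$ pole at next-to-leading order

### 5.1 The overlap functions

At NLO the wave functions are corrected only by the one-loop static potential [17],

$$U(r)=-\frac{C_F\alpha_s}r\big[1+\eta\ln(\tilde\mu re^{\gamma_E})\big],\qquad\eta=\frac{\beta_0\alpha_s}{2\pi},\qquad\tilde\mu=\mu\,e^{a_1/(2\beta_0)}. \tag{5.1}$$

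Here $\alpha_s=\alpha_s(\mu)$ has three active flavours, so $\beta_0=9$ and $a_1=7$. Appendix B solves the radial equation to first order in $\eta$. For $i=B,\psi$, the binding momenta and the wave functions at the origin are

$$\lambda_i=\kappa_i\Big[1+\eta\Big(1+\ln\frac{\tilde\mu}{2\kappa_i}\Big)\Big],\qquad|\psi_i(0)|^2=\frac{\lambda_i^3}\pi\Big[1-\eta\Big(1+\frac{\pi^2}3\Big)\Big], \tag{5.2}$$

in agreement with the known results [18]. We define

$$\Lambda=\lambda_B+\lambda_\psi,\qquad\sigma=\Lambda-ik,\qquad t_i=\frac{2\lambda_i}\sigma,\qquad L(t)=\frac{\pi^2}6-{\rm Li}_2(1-t).$$

The overlap integrals (3.7) are then

$$\Delta=\frac{4\pi\Psi}k\,{\rm Im}\,\frac{1+\eta L(t_B)+\eta L(t_\psi)}{\sigma^2}, \tag{5.3}$$

$$\Delta_b=\frac{\lambda_B}\Lambda\Delta-\frac{4\pi\eta\Psi}{\Lambda k^3}\,{\rm Im}\big[\lambda_\psi W_B-\lambda_BW_\psi\big],\qquad\Delta_c=\Delta-\Delta_b, \tag{5.4}$$

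where

$$W_i=\Big(1-\frac\Lambda{2\lambda_i}\Big)L(t_i)+\frac\Lambda\sigma(1-\ln t_i).$$

Both functions are finite at $k=0$. For $k\gg\Lambda$, the expansion $L(t)=t(1-\ln t)+\dots$ and Eq. (5.2) give

$$\Delta_{b,c}=\Delta_{b,c}^{\rm Born}\Big[1+\eta\ln\frac{\tilde\mu}k+\mathcal O\Big(\frac{\eta\Lambda}k,\frac{\Lambda^2}{k^2}\Big)\Big]. \tag{5.5}$$

The logarithm is the one-loop correction to the potential in momentum space, as it should be.

### 5.2 Matching of the two regions

At fixed $w>1$, NRQCD factorization states that

$$\mathcal F=\mathcal F^{\rm Born}\Big[1+\frac{\alpha_s}{4\pi}c^{(1)}_{\mathcal F}(w)+\mathcal O(\alpha_s^2)\Big]. \tag{5.6}$$

The coefficients $c^{(1)}_{\mathcal F}$ were calculated in [4] for the vector and axial currents and in [5] for the tensor current. We express them in the three-flavour scheme. Removing the part already contained in (5.5), we arrive at our main result:

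$$\boxed{\;\mathcal F(q^2)=H_{\mathcal F}(w)\,\mathcal F[\Delta_b,\Delta_c]\,\big[1+\mathcal O(\alpha_s^2)\big]\;} \tag{5.7}$$

Here $\Delta_{b,c}$ are given by (5.3) and (5.4), and

$$H_{\mathcal F}(w)=1+\frac{\alpha_s}{4\pi}\Big[c^{(1)}_{\mathcal F}(w)-a_1-\beta_0\ln\frac{\mu^2}{k^2}\Big]. \tag{5.8}$$

We now show that the error estimate is uniform in $0\le k\lesssim m$.

*Large recoil, $k\sim m$.* The remainders in (5.5) are $\mathcal O(\alpha_s^2)$, so (5.7) reduces to (5.6).

*Small recoil, $k\lesssim\kappa$.* Section 3.2 gives $\mathcal F=H_{\mathcal F}(1)\mathcal F[\Delta_b,\Delta_c]$ with the constants (3.9). This holds for all $k\ll m$, up to relative terms of order $\alpha_s^2$, $\alpha_sk/m$ and $k^2/m^2$. For $\kappa\ll k\ll m$ it must agree with (5.6). Using (5.5), we conclude that (5.8) has a finite limit,

$$H_{\mathcal F}(w)=1+\frac{\alpha_s}\pi d_{\mathcal F}+\mathcal O(\alpha_sk/m). \tag{5.9}$$

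For $k\lesssim\kappa$ the remainder is $\mathcal O(\alpha_s^2)$, which establishes (5.7) there. In this region the result is fully explicit without the functions $c^{(1)}_{\mathcal F}$.

*Intermediate recoil, $\kappa\ll k\ll m$.* The threshold expansion [19] represents $\mathcal F/\mathcal F^{\rm Born}$ as a sum of terms $\alpha_s^n(m/k)^j$ with $j\le n$. A squared binding momentum is counted here as $\alpha_s^2m^2$. The terms with $j=n$ and $j=n-1$ are those of LO and NLO at $k\sim\kappa$, and (5.7) contains all of them. By the large-recoil argument, it also contains all terms with $n\le1$. Any missing or spurious term therefore has $n\ge2$ and $j\le n-2$. Its size is

$$\alpha_s^2\Big(\frac{\alpha_sm}k\Big)^{n-2}\Big(\frac km\Big)^{n-2-j}\lesssim\alpha_s^2 .$$

This completes the derivation. The estimate applies to the helicity form factors (2.4). It does not apply to $A_2$ separately at small recoil, where the corresponding structure is of second order in $k$.

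## 6 Analytical properties of the fixed-order expansion

The residue (4.5) has a double pole at $k^2=-\kappa^2$. This is an anomalous threshold of the type known for weakly bound states [20]. The expansion in $\alpha_s$ and in the relative velocities at fixed $w$ expands (4.5) in $\kappa^2/k^2$. Its most singular terms therefore form a convergent series only if

$$w-1>\frac{\kappa^2}{2m^2}. \tag{6.1}$$

Below this value, adding further orders does not lead to convergence.

We can also isolate the hard coefficients of leading order in the velocities, whose two-loop terms were computed in [6,7]. They are defined with both quark pairs exactly at threshold. Their terms with $j\ge n-1$ follow from (3.7) with zero-energy wave functions, multiplied by $H_{\mathcal F}(1)$.

To first order in $\eta$, the bracket in (5.1) equals $(\tilde\mu re^{\gamma_E})^\eta$. The zero-energy solution is then the series

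$$\phi_i=\sum_{n\ge0}u_n^{(i)}r^{n(1+\eta)},\qquad u_n^{(i)}=\frac{(-2\kappa_i)^n(\tilde\mu e^{\gamma_E})^{n\eta}}{\prod_{l=1}^nl(1+\eta)\,[\,l(1+\eta)+1\,]} .$$

In analytic or dimensional regularization, the Fourier transform of $r^a$ is $-4\pi(a+1)!\sin(\pi a/2)/k^{a+3}$. The derivative on $\psi_B$ in (3.7) assigns the fraction $n/(n+n')$ of each product term to $\Delta_b$. Hence

$$\Delta_b^{\rm thr}=-4\pi\Psi\sum_{n\ge1,\,n'\ge0}\frac n{n+n'}\,u^{(B)}_nu^{(\psi)}_{n'}\,\frac{(a+1)!\,\sin(\pi a/2)}{k^{a+3}},\qquad a=(n+n')(1+\eta), \tag{6.2}$$

and $\Delta_c^{\rm thr}$ follows from $B\leftrightarrow\psi$. Expanded to first order in $\eta$, this gives the leading and next-to-leading power singularities at every loop order. Through two loops,

$$\frac{\Delta_b^{\rm thr}}{\Delta_b^{\rm Born}}=1+\eta\ln\frac{\tilde\mu}k+\frac{\pi\eta(2\kappa_B+3\kappa_\psi)}{2k}-\frac{2(\kappa_B^2+4\kappa_B\kappa_\psi+2\kappa_\psi^2)}{3k^2}+\dots \tag{6.3}$$

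For example, the coefficient of $(\alpha_s/4\pi)^2$ in (5.6), at leading order in the velocities, behaves as

$$c^{(2)}_{A_1}=-\frac{4\pi^2C_F^2}3\,\frac{15+12z+z^2}{(1+z)^2(w-1)}+\frac{4\pi^2\beta_0C_F\,(11+8z+z^2)}{(1+z)(3+z)\sqrt{2(w-1)}}+\mathcal O\big(\ln^2(w-1)\big). \tag{6.4}$$

This is a prediction that can be tested against the two-loop calculations.

At $\eta=0$ the series can be summed, since $\phi_i=J_1(2\sqrt{2\kappa_ir})/\sqrt{2\kappa_ir}$. We use Weber's integral

$$\int_0^\infty dr\,e^{-sr}J_1(2\sqrt{\xi r})J_1(2\sqrt{\xi'r})=\frac1s\,e^{-(\xi+\xi')/s}I_1\Big(\frac{2\sqrt{\xi\xi'}}s\Big)$$

at $s\to-ik$. The leading singularities of $A_1$, $A_{12}$, $T_2$ and $T_{23}$ at all loop orders sum to

$$\frac{\Delta^{\rm thr}}{\Delta^{\rm Born}}=\frac{\sin(2\kappa/k)}{2\kappa/k}\;\frac{2J_1(x)}x,\qquad x=\frac{4\sqrt{\kappa_B\kappa_\psi}}k . \tag{6.5}$$

They vanish at odd loop orders. Unlike (4.5), this function oscillates as $k\to0$. Thus even the sum over all loops does not describe small recoil unless the binding corrections are summed as well.

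## 7 Numerical analysis

The following estimates are direct substitutions into the formulae above. To compare with the best fixed-order result, we adopt the inputs of [6]:

$$m_b=4.75~{\rm GeV},\quad m=1.5~{\rm GeV},\quad\psi_B(0)=0.3615~{\rm GeV}^{3/2},\quad\psi_\psi(0)=0.283~{\rm GeV}^{3/2},$$

with $\alpha_s=0.2154$, $m_B=M$ and $m_\psi=2m$. We fix $\lambda_i$ from $\psi_i(0)$ through (5.2) and expand the form factors to first order in $\alpha_s$.

At LO, $\lambda_B=0.743$ GeV and $\lambda_\psi=0.631$ GeV. With $\Lambda=1.37$ GeV in place of $\kappa$, condition (6.1) requires $q^2\lesssim-5$ GeV$^2$. For these inputs, the whole semileptonic region lies outside the domain of convergence.

At $q^2=5$ GeV$^2$ we have $k=0.817$ GeV, and

$$\Delta=0.541\,(1+0.60\,\eta),\qquad\Delta_b/\Delta=0.541+0.02\,\eta .$$

Table I of [6] gives $c^{(1)}=48.08,\ 45.38,\ 42.90$ for $V,A_0,A_1$ at this point, with five flavours and $\mu=m_b$. Conversion to three flavours adds $\frac23\ln(m_b^2/m^2)=1.54$. The bracket in (5.8) then equals $10.9,\ 8.2,\ 5.8$, while its predicted zero-recoil limits are $4d_{\mathcal F}=3.5,\ -0.3,\ -1.8$.

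The three differences are nearly equal, as expected if a spin-independent term linear in $k/m=0.54$ dominates the remainder in (5.9). In particular, $c^{(1)}_V-c^{(1)}_{A_1}=5.2$ is close to our limit $16/3$. Combining the soft and hard corrections at this $q^2$, we find

$$V=0.94\,(1+1.7\alpha_s),\qquad A_0=0.63\,(1+1.5\alpha_s),\qquad A_1=0.58\,(1+1.3\alpha_s).$$

| $q^2$ | Approximation | $V$ | $A_0$ | $A_1$ |
|---|---|---|---|---|
| $0$ | fixed order, Born | 1.47 | 1.00 | 1.04 |
| | this work, LO | 0.62 | 0.41 | 0.42 |
| | lattice [1], as quoted in [11] | 0.725(55) | 0.477(26) | 0.457(27) |
| 5 GeV$^2$ | fixed order, Born | 5.3 | 3.6 | 3.4 |
| | fixed order, two loops | 10.7 | 6.8 | 6.1 |
| | this work, LO | 0.94 | 0.63 | 0.58 |
| | this work, NLO | 1.29 | 0.83 | 0.74 |
| $q^2_{\max}$ | fixed order | $\infty$ | $\infty$ | $\infty$ |
| | this work, LO | 1.72 | 1.16 | 0.93 |
| | this work, NLO | 1.82 | 1.16 | 0.90 |

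*Table 7.1: Form factors for common inputs. The two-loop entries are evaluated from the coefficients in Table I of [6].*

At $q^2=5$ GeV$^2$, Eq. (3.5) gives $A_1\simeq1.07\,\Delta$, and $|\Delta|\le1$ for normalized wave functions. The two-loop value is almost six times this limit, whereas the resummed value respects it.

The NLO correction at this point is 30–40%, and it grows if $\alpha_s$ is taken at a lower scale. For the physical charm mass, the neglected terms may therefore amount to tens of percent. The closeness of the LO values to the lattice results should not be read as a measure of accuracy.

## 8 Conclusion

We have resummed the Coulomb corrections to the vacuum-to-$B_c$ correlation function and obtained its threshold spectral density at arbitrary recoil. The $J/\psi$ pole yields all seven helicity form factors without quark-hadron duality. Equation (5.7) gives them at NLO from the space-like region to zero recoil, including the intermediate region where neither earlier expansion is sufficient. The same calculation locates the breakdown of the fixed-order series and fixes its strongest singularities to all loop orders.

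The two-loop coefficients [6,7] can be included in $H_{\mathcal F}$ after the terms (6.3) are divided out, which removes their power singularities. A uniform result at that order would also require the two-loop potential and the relativistic corrections at small recoil, which we have not calculated. Lattice QCD remains more precise at the physical quark masses.

## Appendix A: Dirac algebra

The projectors satisfy

$$\hat v\Pi=\Pi=-\Pi\hat v,\quad\bar\Pi\hat v'=\bar\Pi=-\hat v'\bar\Pi,\quad\gamma^\rho\Pi\gamma_\rho=-(2-\hat v)\gamma_5,\quad\gamma_\rho\bar\Pi\gamma^\rho=-\hat\varepsilon^* .$$

Together with $\hat v'\hat v=2w-\hat v\hat v'$, these give

$$(M\hat v-m\hat v'+m_b)\gamma^\rho\Pi\gamma_\rho\bar\Pi=-2m_bN_b,\qquad\Pi\gamma_\rho\bar\Pi\gamma^\rho(2m\hat v'-m\hat v+m)=-2mN_c . \tag{A.1}$$

Inserting (A.1) in (3.1) yields (3.2)–(3.4).

Both matrices have the form

$$4N=\gamma_5\big[x_1\hat\varepsilon^*-x_2\hat v\hat\varepsilon^*\hat v'+x_3(\varepsilon^*\!\cdot v)\hat v+x_4\hat\varepsilon^*\hat v'-x_5\hat v\hat\varepsilon^*+x_6\,\varepsilon^*\!\cdot v\big]. \tag{A.2}$$

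For $N_b$ we have $x_1=x_4=1+z(2w-3)$, $x_2=x_5=1+z$ and $x_3=x_6=0$. For $N_c$ we have $(x_1,\dots,x_6)=(0,2,2,2,0,-2)$. The traces give

$$h_V=h_{A_3}=x_2,\quad(w+1)h_{A_1}=x_1+wx_2,\quad h_{A_2}=-x_3,\quad h_{T_1,T_2}=\tfrac12(x_5\pm x_4),$$

which is (3.5).

The pseudoscalar trace is $-(x_5-x_6)\,\varepsilon^*\!\cdot v=-h_V\,\varepsilon^*\!\cdot v$. This fixes the $C_A'$ term in Section 3.2. The $C_T'$ operator is the vector current multiplied by $v^\mu$, so its matrix element is proportional to $h_V$. Writing it as $\frac12[\hat v,\sigma^{\mu\nu}]$ and tracing with $\Pi\bar\Pi$ gives $h_{T_1}=(w-1)/2$ and $h_{T_2}=(w+1)/2$, which fixes the proportionality constant at $w=1$.

Finally, the projector relations imply the exact identities

$$\begin{aligned}
N_b&=\Big(1-\frac{\hat k}{2m_b}\Big)\Pi\bar\Pi+\frac{3z}2(w-1)\gamma_5\bar\Pi,\\
N_c&=\Pi\bar\Pi\Big(1+\frac{\hat k}{2m}\Big)+\frac12\Pi\big[(w-1)\hat\varepsilon^*+(\varepsilon^*\!\cdot v)(\hat v-\hat v')\big].
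\end{aligned}\tag{A.3}$$

Since $\varepsilon^*\!\cdot v$ and $v-v'$ are $\mathcal O(k/m)$, the last terms are of second order.

## Appendix B: The radial equation at NLO

We drop the meson index and write $\phi=e^{-\lambda r}[1+\eta g(r)]$ with $g(0)=0$. With $\lambda$ from (5.2), the radial equation to first order in $\eta$ is

$$(r\phi)''=\lambda^2r\phi-2\lambda\big[1+\eta(\ln2\lambda r+\gamma_E-1)\big]\phi .$$

Set $\sigma=s+\lambda$ and $t=2\lambda/\sigma$. Using $\int_0^\infty dr\,e^{-\sigma r}(\ln2\lambda r+\gamma_E)=(\ln t)/\sigma$, we find

$$(\lambda^2-s^2)P'+2\lambda P=1+\eta\,t(1-\ln t). \tag{B.1}$$

We substitute $P=[1+\eta Q(t)]/\sigma$ and $R=tQ$. Since $(\lambda^2-s^2)\partial_s=2\lambda(1-t)\partial_t$, Eq. (B.1) becomes

$$(1-t)R'+R=t(1-\ln t).$$

As $L'(t)=-\ln t/(1-t)$, the solution with $R(0)=0$ is

$$R=t(1-\ln t)-(1-t)L(t),\qquad R'=L(t). \tag{B.2}$$

It is regular at $t=1$, that is, at $s=\lambda$. The wave function thus has no growing component, which confirms the eigenvalue in (5.2).

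From (B.2) we obtain

$$\int_0^\infty dr\,r\,e^{-\sigma r}g=\frac{L(t)}{\sigma^2},\qquad\int_0^\infty dr\,e^{-\sigma r}g'=Q(t). \tag{B.3}$$

Differentiating the first integral at $\sigma=2\lambda$, with $L(1)=\pi^2/6$ and $L'(1)=1$, gives

$$4\pi\int_0^\infty dr\,r^2\phi^2=\frac\pi{\lambda^3}\Big[1+\eta\Big(1+\frac{\pi^2}3\Big)\Big].$$

This is the normalization in (5.2). Applying the first integral in (B.3) to $\phi_B\phi_\psi=e^{-\Lambda r}(1+\eta g_B+\eta g_\psi)$, now with $\sigma=\Lambda-ik$, gives (5.3).

For $\Delta_b$ we use the first-order identity

$$-\phi_\psi\phi_B'=-\frac{\lambda_B}\Lambda(\phi_B\phi_\psi)'-\frac\eta\Lambda e^{-\Lambda r}(\lambda_\psi g_B'-\lambda_Bg_\psi').$$

The first term yields $\lambda_B\Delta/\Lambda$. For the second, (B.3) gives

$$k^2\int_0^\infty dr\,r^2j_1(kr)e^{-\Lambda r}g_i'={\rm Im}\,(1+ik\partial_\sigma)Q(t_i).$$

Since $tQ'=L-Q$, we have $(1+ik\partial_\sigma)Q=(\Lambda Q-ikL)/\sigma=W_i$. This proves (5.4).

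## References

[1] J. Harrison, C. T. H. Davies and A. Lytle, Phys. Rev. D 102 (2020) 094518, arXiv:2007.06957.

[2] J. Harrison, Phys. Rev. D 112 (2025) 034503, arXiv:2503.15090.

[3] G. Bell and T. Feldmann, arXiv:hep-ph/0509347.

[4] C.-F. Qiao, P. Sun and F. Yuan, JHEP 08 (2012) 087, arXiv:1103.2025; C.-F. Qiao and R.-L. Zhu, Phys. Rev. D 87 (2013) 014009, arXiv:1208.5916.

[5] W. Tao, Z.-J. Xiao and R. Zhu, Phys. Rev. D 105 (2022) 114026, arXiv:2204.06385.

[6] B.-X. Shi, arXiv:2611.40172.

[7] W. Tao, Z.-J. Xiao, R. Zhu and Q. Chang, arXiv:2611.34263.

[8] R. Zhu, Y. Ma, X.-L. Han and Z.-J. Xiao, Phys. Rev. D 95 (2017) 094012, arXiv:1703.03875.

[9] E. Jenkins, M. Luke, A. V. Manohar and M. J. Savage, Nucl. Phys. B 390 (1993) 463, arXiv:hep-ph/9204238.

[10] P. Colangelo et al., arXiv:2205.08933.

[11] M. Bordone, A. Khodjamirian and Th. Mannel, JHEP 01 (2023) 032, arXiv:2209.08851.

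[12] M. B. Voloshin, Int. J. Mod. Phys. A 10 (1995) 2865, arXiv:hep-ph/9502224.

[13] V. V. Kiselev, A. K. Likhoded and A. I. Onishchenko, Nucl. Phys. B 569 (2000) 473, arXiv:hep-ph/9905359.

[14] C. Greub, D. Wyler, S. J. Brodsky and C. T. Munger, arXiv:hep-ph/9405230; N. Anjum et al., arXiv:2612.06098.

[15] N. Brambilla, A. Pineda, J. Soto and A. Vairo, Rev. Mod. Phys. 77 (2005) 1423, arXiv:hep-ph/0410047.

[16] F. U. Bernlochner, Z. Ligeti, M. Papucci and D. J. Robinson, Phys. Rev. D 95 (2017) 115008, arXiv:1703.05330.

[17] W. Fischler, Nucl. Phys. B 129 (1977) 157; A. Billoire, Phys. Lett. B 92 (1980) 343.

[18] K. Melnikov and A. Yelkhovsky, Phys. Rev. D 59 (1999) 114009, arXiv:hep-ph/9805270.

[19] M. Beneke and V. A. Smirnov, Nucl. Phys. B 522 (1998) 321, arXiv:hep-ph/9711391.

[20] R. L. Jaffe, Phys. Lett. B 245 (1990) 221.
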